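\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{On the local dimensions of invariant measures of measurable IFS in separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}
\newcommand{\ul}{\overline\lambda}
\newcommand{\dl}{\underline\lambda}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\maketitle

\begin{abstract}
Jaroszewska and Rams bounded the Hausdorff dimension of an ergodic measure of a finite iterated function system in a separable metric space by the ratio of an entropy to a Lyapunov exponent. We replace their entropy by a smaller one, which accounts for overlaps and folding, and use it to bound the local dimensions from both sides. The probabilities are only measurable and may vanish, the family of maps may be uncountable, and the measure need not be ergodic. When the extreme exponents coincide we obtain the exact dimension, with no separation condition and no covering property of the space. Examples show that the bounds are optimal and that the integrability assumptions cannot be dropped.
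\end{abstract}

\section{Introduction and statement of results}

Upper estimates for the dimension of invariant measures of systems contracting on average were proved in \cite{S}, \cite{MS}, \cite{NSB}, \cite{FST} and \cite{R}. Jaroszewska and Rams \cite{JR} treated finite systems with positive measurable probabilities in a separable metric space. For an ergodic measure they showed that $\dim_H\mu\le -h_{JR}/\lambda_{JR}$, where the entropy $h_{JR}$ is formed from infima of the probabilities over small balls. They also asked for a version covering probabilities which vanish on parts of the space, as in Werner's Markov systems \cite{We}.

More is known for invertible smooth maps in finite dimension. For finitely many $C^1$ contractions, Feng and Hu \cite[Theorem 2.6]{FH} placed the local dimensions between the ratios of the projection entropy to the two extreme exponents; see \cite{MU} for countable conformal systems. Mukherjee \cite[Theorem 2]{M} proved such bounds, with the Furstenberg entropy, for i.i.d.\ $C^1$ diffeomorphisms of a closed manifold. These proofs rest on the Besicovitch differentiation theorem, which fails in general metric spaces. For contracting i.i.d.\ $C^{1+\beta}$ diffeomorphisms with a discrete law of finite entropy, Brown and Rodriguez Hertz \cite{BRH} proved exact dimensionality without conformality.

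Here we prove two-sided bounds in a setting which contains that of \cite{JR}. Let $(X,\rho)$ be a separable metric space. Only small distances matter, so we replace $\rho$ by $\min\{\rho,1\}$. Let $I$ be a standard Borel space with a probability measure $m$. For the sake of measurability we suppose that $I$ is countable or that $X$ is a Borel subset of its completion. An \emph{iterated function system} consists of maps $S_i:X_i\to X$, where $X_i\subset X$, and densities $p_i(x)\ge0$, vanishing for $x\notin X_i$, with $\int p_i(x)\,m(di)=1$. The domains, maps and densities are jointly Borel in $(i,x)$. The system defines a Markov chain
\[
x_n=S_{\omega_n}(x_{n-1}),\qquad \omega_n\text{ drawn from }p_i(x_{n-1})\,m(di).
\]
We start it from an invariant probability measure $\mu$ and study
\[
\ld=\liminf_{r\to0}\frac{\log\mu(B(x_0,r))}{\log r},\qquad
\ud=\limsup_{r\to0}\frac{\log\mu(B(x_0,r))}{\log r},
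\]
where balls are closed. An almost sure upper bound for $\ud$ bounds both the packing and the Hausdorff dimension of $\mu$.

Let $T$ be the time shift, and let $\av\varphi$ be the almost sure limit of the Birkhoff averages of $\varphi$. If $\mu$ is ergodic then so is $T$ (cf.\ \cite[Lemma 5]{JR}), and $\av\varphi=\E\varphi$. Let $f_i(y)$ be the density with respect to $m$ of the law of $\omega_1$ given $x_1=y$, taken to be $\infty$ on the singular part. Write $p=p_{\omega_1}(x_0)$ and $f=f_{\omega_1}(x_1)$. Let $q$ be the mass which the law of $x_0$ given $(\omega_1,x_1)$ assigns to the point $x_0$ itself. Our \emph{entropy} is
\begin{equation}\label{eq:h}
h=\av{\log f}-\av{\log p}+\av{\log q}.
\end{equation}
The three averages exist, since $\E(1/f)\le1$, $\E(1/p)\le1$ and $q\le1$. We call $h$ \emph{well defined} unless it has the form $\infty-\infty$.

If $p\equiv1$ and the maps are injective, $h$ is the Furstenberg entropy. If $I$ is finite, we take $m$ uniform, so that the usual probabilities are $\pi_i=p_i/\#I$. Then $h$ is always well defined, and for ergodic $\mu$
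\begin{equation}\label{eq:finite}
h=-\int\sum_I\pi_i\log\pi_i\,d\mu-H(\omega_1\mid x_1)-H(x_0\mid\omega_1,x_1).
\end{equation}
The second term measures overlaps, as in \cite{FH}. The third is a folding entropy in the sense of Ruelle \cite{Ru}.

The following conditions involve a measurable $L=L(x_0,\omega_1)\ge1$ with $\E\log L<\infty$, and are required almost surely:
\begin{itemize}
\item[(C1)] $\rho(x_1,S_{\omega_1}y)\le L\rho(x_0,y)$ for all $y\in X_{\omega_1}$;
\item[(C2)] $\rho(x_1,S_{\omega_1}y)\ge\rho(x_0,y)/L$ for all $y\in X_{\omega_1}\cap B(x_0,1/L)$;
\item[(C2$'$)] the inequality in (C2) holds for all $y\in X_{\omega_1}$.
\end{itemize}
Put $\omega^n=(\omega_1,\dots,\omega_n)$ and $S_{\omega^n}=S_{\omega_n}\circ\dots\circ S_{\omega_1}$. Let $\overline\ell_n$ and $\underline\ell_n$ be the upper and lower limits of $\log\big(\rho(x_n,S_{\omega^n}y)/\rho(x_0,y)\big)$ as $y\to x_0$ in the domain of $S_{\omega^n}$. At an isolated point they are $-\infty$ and $+\infty$, respectively. By Kingman's theorem, $\ul=\lim\overline\ell_n/n$ exists under (C1), and $\dl=\lim\underline\ell_n/n$ exists under (C1) and (C2).

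\begin{thm}\label{thm:main}
Assume (C1). The following hold almost surely on the set where $h$ is well defined.
\begin{itemize}
\item[i)] If $\ul<0$, then $h\ge0$ and $\ud\le-h/\ul$ (with $\infty/\infty=\infty$).
\item[ii)] Suppose that (C2) holds and $\ul<0$, or that (C2$'$) holds. If $\dl<0$, then $\ld\ge-h/\dl$.
\end{itemize}
In particular, if (C1) and (C2) hold, $\mu$ is ergodic, $h$ is well defined and $\ul=\dl=\lambda<0$, then $\mu$ is exact dimensional, of dimension $-h/\lambda$.
\end{thm}

The assumptions of \cite{JR} give (C1) and $\ul\le\lambda_{JR}$.\footnote{We read the balls defining $\lambda_{JR}$ as they are used in the proof in \cite{JR}, with no restriction on the distance at the final time. The printed definition includes that restriction. With it the bound still holds for totally bounded $X$: restrict each $S_i$ to the preimages of finitely many small sets and apply Theorem \ref{thm:main}. It does not hold for every $X$; see the end of Section 2.} The first term of \eqref{eq:finite} is already at most $h_{JR}$. Thus i) improves their bound and extends it to the packing dimension, while ii) shows that the new entropy is the right one. For instance, take the maps $x/3$ and $(x+2)/3$ on $[0,1]$, with $\pi_1=t$ on a Borel set $A$ and $\pi_1=1-t$ elsewhere. In \cite[Example 2]{JR} the number $-(t\log t+(1-t)\log(1-t))/\log3$ is an upper bound when $\partial A$ is countable. By Theorem \ref{thm:main} it is the exact dimension of every invariant measure, for every $A$.

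Theorem \ref{thm:main} contains \cite[Theorem 2]{M}. It also extends the conformal formula of \cite{FH} to metric spaces, because the $X$-marginal of any measure invariant under the skew product is invariant for suitable measurable probabilities, namely the law of $\omega_1$ given $x_0$. The proof of i) covers Werner's systems as well, with no regularity of the probabilities.

\begin{cor}\label{cor:werner}
Let $I$ be finite and let $\{K_s\}$ be a finite Borel partition of $X$. Suppose that each $X_i$ is one of the $K_s$ and that $S_i$ maps it into one of them. Suppose that for some $\alpha\in(0,1)$, in the original metric,
\[
\sum_I\pi_i(x)\rho(S_ix,S_iy)\le\alpha\rho(x,y)
\]
whenever $x,y$ lie in the same $K_s$. Then $\ud\le-h/\log\alpha$ almost surely.
\end{cor}

In $\R^d$ we can use all the exponents and dispense with contraction.

\begin{thm}\label{thm:ky}
Let $X$ be a Borel subset of $\R^d$ and assume (C1). Suppose that $S_{\omega_1}$ is almost surely differentiable at $x_0$ relative to its domain, with a measurable derivative of norm at most $L$. Let $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ be the Lyapunov exponents of the derivative cocycle. Then, almost surely where $h$ is well defined,
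\[
\ud\le\inf_{a>0}\frac1a\Big(h+\sum_{k=1}^d(\lambda_k+a)^+\Big).
\]
\end{thm}

The choice $a=-\lambda_{k+1}$ gives the Kaplan--Yorke expression $k+(h+\lambda_1+\dots+\lambda_k)/|\lambda_{k+1}|$. Bounds of this type go back to Ledrappier \cite{L}. For finitely many $C^1$ contractions, and with the Kolmogorov--Sinai entropy, such a bound is due to Feng and Simon \cite{FS}.

One might hope for an exact formula when $\dl<\ul$, or for a version of Theorem \ref{thm:main} without integrability assumptions. Both are impossible.

\begin{example}\label{ex:sharp}
For any $0<a\le a'\le b'\le b$ there is a system of two bi-Lipschitz contractions with constant probabilities for which $h=\log2$, $\ul=-a$, $\dl=-b$, $\ud=h/a'$ and $\ld=h/b'$.
\end{example}

\begin{example}\label{ex:needed}
There are ergodic measures, each with $\ul=\dl=-\log2$, for the following systems:
\begin{itemize}
\item[a)] countably many similarities of ratio $1/2$, with $\ld\le6$ and $\ud=\infty$ (so $h$ is not well defined, and no dimension formula can hold);
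\item[b)] a single map, with $h=0$ and $\ld\ge2$, which satisfies (C1) except that $\log L$ is only in weak $L^1$;
\item[c)] countably many contractions, with $h=\log4$ and $\ud\le4/3$, which satisfy (C2$'$) except that $\log L$ is only in weak $L^1$.
\end{itemize}
\end{example}

Section 2 collects auxiliary lemmas and ends with the verification of the examples. Theorem \ref{thm:main} and Corollary \ref{cor:werner} are proved in Section 3, and Theorem \ref{thm:ky} in Section 4.

\section{Preliminaries}

Let $\hat X$ be the completion of $X$. We regard $\mu$ as a measure on $\hat X$, which does not change the measures of balls, and we extend the densities $p_i(x)$ to $\hat X$ in a Borel way. The chain extends to a stationary process $\mathbf x=(\omega_n,x_n)_{n\in\Z}$ with law $\PP$ on $\Omega=(I\times\hat X)^\Z$. We call the elements of $\Omega$ \emph{paths}. The past and the future are conditionally independent given $x_0$. All conditional laws, including those in \eqref{eq:h}, are taken in this space. We write $\av\varphi_N$ for the limit of the Birkhoff averages under $T^N$, which is also the limit under $T^{-N}$.

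Measurable will mean universally measurable. The suprema of distance ratios used below are measurable. For Borel $X$ this holds because projections of Borel sets are analytic. For countable $I$ it holds because, for a fixed word $w$, they are lower semicontinuous functions of $x$, $S_wx$ and the radius. We make measurable choices by the Jankov--von Neumann theorem: a Borel subset of a product of standard Borel spaces has a measurable section over its projection \cite[Theorems 18.1 and 21.10]{K}.

Put
\[
w_n=(\omega_{-n+1},\dots,\omega_0),\qquad F_n=\prod_{j=1}^nf\circ T^{-j},\qquad P_n=\prod_{j=1}^np\circ T^{-j}.
\]

\begin{lem}\label{lem:ratio}
For measurable $\Psi$ with values in $[0,\infty)$,
\begin{equation}\label{eq:ratio}
\E\frac{\Psi(w_n)}{P_n}\le\int\Psi\,dm^n,\qquad
\E\frac{\Psi(w_n,x_0)}{F_n}\le\int\Psi\,d(m^n\times\mu).
\end{equation}
Moreover, there is a Borel function $F_n^*:I^n\times\hat X\to[0,\infty]$ such that $\int F_n^*(w,y)\,m^n(dw)\le1$ for every $y$, and
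\begin{equation}\label{eq:star}
F_n^*(w_n,x_0)\ge\prod_{j=1}^n(fq)\circ T^{-j}.
\end{equation}
\end{lem}

\begin{proof}
Given $x_{-n}$, the density of $w_n$ with respect to $m^n$ is $P_n$. This proves the first inequality.

Let $\hat p(y,\cdot)$ be the law of $\omega_0$ given $x_0=y$. Let $\kappa(i,y,\cdot)$ be the law of $x_{-1}$ given $(\omega_0,x_0)=(i,y)$. By the Markov property, the past is generated from $x_0$ by applying $\hat p$ and $\kappa$ alternately. We have $\hat p(y,di)/f_i(y)\le m(di)$. Replacing $\hat p$ by $m$ at every step gives $(w_n,x_0)$ the law $m^n\times\mu$, whence the second inequality.

Finally, fix the symbols $w_n=w$ and the point $x_0=y$, and draw $x_{-1},x_{-2},\dots$ successively from $\kappa$. Let $F_n^*(w,y)$ be the expected value of $\prod_{j=-n+1}^0f_{\omega_j}(x_j)$. Integrating out the symbols, oldest first, and using $\int f_i(y)\,m(di)\le1$ gives the bound on the integral. Keeping only the atom at the actual points $x_{-1},\dots,x_{-n}$ gives \eqref{eq:star}.
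\end{proof}

The next lemma takes the place of both the regularity of the probabilities and the differentiation of measures.

\begin{lem}\label{lem:approx}
Let $F:I^N\times\hat X\to[0,\infty]$ be measurable, with $\int F(w,y)\,m^N(dw)\le1$ for every $y$. Let $\eta$ be a probability measure on $I^N\times\hat X$ and let $R>0$. There is a Borel function $g=g_R>0$ such that $\int g(w,y)\,m^N(dw)=1$ for every $y$, $|\log g|\le2R$, $\log g$ is Lipschitz in $y$ uniformly in $w$, and
\begin{equation}\label{eq:approx}
\int\big(\min\{\log F,R\}-\log g\big)^+d\eta\le2e^{-R}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be $\log F$ truncated to $[-R,R]$. Then $u\ge\min\{\log F,R\}$ and $\int e^{u(w,y)}m^N(dw)\le1+e^{-R}$. Let $\eta'$ be the $\hat X$-marginal of $\eta$. Approximate $u$ in $L^1(\eta+m^N\times\eta')$ by functions $v$ which are finite sums of products of a bounded Borel function of $w$ and a bounded Lipschitz function of $y$, truncated to $[-R,R]$. Put
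\[
g(w,y)=e^{v(w,y)}\Big/\int e^{v(w',y)}\,m^N(dw').
\]
As $v\to u$, the function $\log g$ tends in $L^1(\eta)$ to $u-\log\int e^u\,dm^N\ge u-e^{-R}$. So a close enough approximation will do.
\end{proof}

Suppose that $\eta$ is the law of $(\omega^N,x_0)$ and that the negative part of $\log F$ is integrable. The right-hand side of \eqref{eq:approx} is summable over $R\in\N$, so almost surely
\begin{equation}\label{eq:limit}
\liminf_{R\to\infty}\av{\log g_R(\omega^N,x_0)}_N\ge\av{\log F(\omega^N,x_0)}_N .
\end{equation}

\begin{lem}\label{lem:aver}
Let $\varphi_N\le\sum_{j<N}\psi\circ T^j$ with $\psi$ integrable. Suppose that $\varphi_N/N$ converges almost surely to a $T$-invariant function $\varphi$. Then $\liminf_N\av{\varphi_N}_N/N\le\varphi$ almost surely.
\end{lem}

\begin{proof}
Fix $c\in\R$. The functions $e_N=(\varphi_N/N-\max\{\varphi,c\})^+$ are uniformly integrable and tend to $0$. Hence $\av{e_N}_N\to0$ in $L^1$, and almost surely along a subsequence. Since $\av{\varphi_N}_N/N\le\max\{\varphi,c\}+\av{e_N}_N$, it remains to let $c\to-\infty$.
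\end{proof}

The metric assumptions will enter only through the following analogues of Pesin sets. Let $G\subset\Omega$ be a Borel set depending only on $x_0,\omega_1,x_1,\dots$, and let $a,b>0$. We call $G$ an \emph{upper $a$-block} if there is $C$ such that, for every $n\ge0$, any two paths in $G$ with the same $\omega^n$ satisfy
\[
\rho(x_n,x_n')\le Ce^{-an}.
\]
We call it a \emph{lower $b$-block} if they satisfy instead
\[
\rho(x_0,x_0')\le Ce^{bn}\rho(x_n,x_n').
\]

\begin{lem}\label{lem:blocks}
Assume (C1). Up to a null set, $\{\ul<-a\}$ is covered by countably many upper $a$-blocks. Likewise, countably many lower $b$-blocks cover $\{\dl>-b,\ \ul<0\}$ under (C2), and cover $\{\dl>-b\}$ under (C2$'$).
\end{lem}

\begin{proof}
Put $\Lambda_N=\prod_{j<N}L\circ T^j$, so that $\log\Lambda_N\circ T^n=o(n)$ almost surely. Consider a typical trajectory in $X$. For $y\in X$ write $\Delta_n=\rho(x_n,S_{\omega^n}y)$ for as long as this is defined. For $n\le N$ we have
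\begin{equation}\label{eq:crude}
\Delta_n\le\Lambda_N\Delta_0,\qquad\Delta_n\ge\Delta_0/\Lambda_N.
\end{equation}
The first inequality follows from (C1). The second holds under (C2$'$), and under (C2) if $\Delta_0<1/\Lambda_N$.

Let $\delta\in(0,1)$ and $r=\min\{\delta,1/\Lambda_N\}$. Let $u^+$ and $u^-$ be the suprema of $\log(\Delta_N/\Delta_0)$ and $\log^+(\Delta_0/\Delta_N)$ over $0<\Delta_0<r$; over an empty set they are $-\infty$ and $0$. Under the respective assumptions they are at most $\log\Lambda_N$, and as $\delta\searrow0$ they decrease to $\overline\ell_N$ and $(-\underline\ell_N)^+$. We now apply Lemma \ref{lem:aver} and monotone convergence. Almost every trajectory with $\ul<-a$ has $\av{u^+}_N<-aN$ for some $N$ and rational $\delta$. Almost every one with $\dl>-b$ has $\av{u^-}_N<bN$ for some $N$ and rational $\delta$.

In the first case there are $a'>a$ and $C$ such that $\sum_{t<j}u^+\circ T^{tN}\le C-a'jN$ for all $j$. If $\Delta_0$ is small enough, induction gives
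\[
\Delta_{jN}\le e^{C-a'jN}\Delta_0<r\circ T^{jN}\quad\text{for all }j.
\]
By \eqref{eq:crude} there is $k\in\N$, depending only on the trajectory, such that
\begin{equation}\label{eq:up}
\Delta_n\le ke^{-an}\Delta_0\quad\text{for all $n$, whenever }\Delta_0\le1/k.
\end{equation}

In the second case the lower estimate in \eqref{eq:crude} is available from every time $tN$. Under (C2$'$) this is clear. Under (C2) it holds for small $\Delta_0$, by \eqref{eq:up} with some $a>0$. Given $j$, take the last $t<j$ with $\Delta_{tN}\ge r\circ T^{tN}$. Use \eqref{eq:crude} at that step and $u^-$ at the later ones; if there is no such $t$, use $u^-$ throughout. Since $\Delta_0\le1$ and $u^-\ge0$, either way
\[
\Delta_{jN}\ge\delta\,\min_{t<j}(\Lambda_N\circ T^{tN})^{-2}\,\exp\Big(-\sum_{t<j}u^-\circ T^{tN}\Big)\Delta_0 .
\]
Hence for some $k\in\N$
\begin{equation}\label{eq:down}
\Delta_0\le ke^{bn}\Delta_n\quad\text{for all $n$, whenever }\Delta_0\le1/k.
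\end{equation}

Fix $k$ and split $X$ into countably many Borel sets of diameter at most $1/k$. The trajectories which start in one of these sets and satisfy \eqref{eq:up}, or \eqref{eq:down}, obey the inequality required of a block. If $X$ is Borel in $\hat X$, we get a block by discarding a null set. If $I$ is countable, we give it the discrete topology and take the closure in $\hat X\times(I\times\hat X)^\N$, which preserves the inequality.
\end{proof}

We now verify the examples. In all of them $X$ consists of left-infinite sequences and $S_i$ appends the symbol $i$.

For Example \ref{ex:sharp} take two symbols with probabilities $1/2$. Put $\rho(x,y)=\exp(-t_1-\dots-t_n)$, where $n$ is the length of the longest common suffix. Choose $t_j\in[a,b]$ with arbitrarily long runs of $a$'s and of $b$'s, and with averages having lower limit $a'$ and upper limit $b'$. The runs give $\ul=-a$ and $\dl=-b$. A ball of radius $\exp(-t_1-\dots-t_n)$ has measure $2^{-n}$, which gives the dimensions.

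Example \ref{ex:needed} is suggested by Rokhlin's countable one-sided generators. Let $z\notin\Z$ be a Haar distributed $2$-adic integer, and let $v_n$ be the $2$-adic valuation of $z+n$. Let $\zeta_n$ be independent of $z$ and of each other, and uniform in $\{1,2,3,4\}$. The process $(v_n,\zeta_n)_{n\in\Z}$ is ergodic, and $\PP(v_n=v)=2^{-v-1}$. Thus $2^{v_1}$ is in weak $L^1$. Having defined symbols $\omega_n$, we put $x_n=(\dots,\omega_{n-1},\omega_n)$, let $X$ be the set of values of $x_0$, and let $\mu$ be its law.

For a) and b), let the symbol $\omega_n$ be the word $\zeta_{n+1}\dots\zeta_{n+2^{v_n+1}}$. Put $\rho(x,y)=2^{-n}$, where $n$ is the length of the longest common suffix. Among the last $2^{v_1+2}$ symbols of $x_0$ there is one with $v_n\ge v_1+2$. Its length and position determine $v_1$, and it contains the word $\omega_1$. Hence $x_1=\Phi(x_0)$, where $\Phi$ is injective and is locally a similarity of ratio $1/2$. It satisfies the inequality in (C1) with $\log_2L=2^{v_1+2}$. A ball of radius $2^{-n}$ fixes at least $n$ digits $\zeta_j$, so $\ld\ge2$. This gives b).

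For a), use the maps $S_i$, each with probability $1$ where it agrees with $\Phi$. Let $z_j\in[0,2^j)$ be the residue of $z$ modulo $2^j$. For every $R$, almost surely $z_j=z_{j+R}$ for infinitely many $j$. For such $j$ the last $2^j$ symbols of $x_0$ include a word of length at least $2^{j+R+1}$, so $\ud=\infty$. Also, $n=z_j\ge2^{j-1}$ for infinitely many $j$. Then the last $n$ symbols are determined by $z_j$ and at most $3n$ digits. So $\mu(B(x_0,2^{-n}))\ge2^{-j}4^{-3n}$, and $\ld\le6$.

The same map justifies the footnote in Section 1. If $\rho(\Phi x,\Phi y)<1$, then $\rho(\Phi x,\Phi y)=\rho(x,y)/2$. For two copies of $\Phi$ with probabilities $1/2$, the printed definitions of \cite{JR} therefore give $-h_{JR}/\lambda_{JR}=1$, whereas $\ld\ge2$.

For c), let $\omega_n=(v_n,\zeta_n)$ and let $m$ be the law of $\omega_1$. Since $x_0$ determines $z$, we have $f=4p=1/m(\{\omega_1\})$ and $q=1$, so $h=\log4$. For a nonempty word $w$, let $v^*(w)$ be the largest valuation in it and put $t(w)=|w|+2^{v^*(w)}$. Put $t(\emptyset)=0$. Define $\rho(x,y)=2^{-t(w)}$, where $w$ is the longest common suffix. Appending $(v,\zeta)$ raises $t(w)$ by at least $1$ and at most $1+2^v$, and by exactly $1$ if $|w|\ge2^v$. This gives the exponents, and the inequality in (C2$'$) with $\log_2L=1+2^{v_1}$. We have $t(w)\ge3|w|/2$. The sequences ending in $w$ have measure at least $4^{-|w|}2^{-v^*(w)-1}$, and $v^*(w_n)=O(\log n)$ almost surely. Hence $\ud\le4/3$.

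\section{The proof of Theorem \ref{thm:main}}

Both bounds come from comparing the law of the symbols with an auxiliary law. On an upper block the past symbols locate the current point, so they can be used to predict the next symbol with a Lipschitz approximation of $p$. On a lower block a small ball containing $x_0$, together with the later symbols, locates an earlier point. It can then be used to predict the earlier symbols with a Lipschitz approximation of $F_N^*$. Estimating likelihood ratios by Markov's inequality and the Borel--Cantelli lemma is a standard device of information theory; see \cite{AC}.

\begin{lem}\label{lem:mass}
Let $r_n>0$, and let $\theta_n(w,\cdot)$ be finite measures on $\hat X$, depending measurably on $w\in I^n$, with $\int\theta_n(w,\hat X)\,m^n(dw)\le1$. Then almost surely, for all large $n$,
\[
\theta_n(w_n,B(x_0,r_n))\le n^2F_n\,\mu(B(x_0,2r_n)).
\]
\end{lem}

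\begin{proof}
Put $\Psi(w,x)=\theta_n(w,B(x,r_n))/\mu(B(x,2r_n))$ for $x$ in the support of $\mu$, and $\Psi=0$ elsewhere. If $x\in B(y,r_n)$ then $B(y,r_n)\subset B(x,2r_n)$. Therefore
\[
\int_{B(y,r_n)}\frac{\mu(dx)}{\mu(B(x,2r_n))}\le1\quad\text{for every }y,
\]
and Fubini's theorem gives $\int\Psi\,d(m^n\times\mu)\le1$. By \eqref{eq:ratio}, $\PP(\Psi(w_n,x_0)>n^2F_n)\le n^{-2}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
On an upper $a$-block $G$ we have $a\ud\le h$ almost surely where $h$ is well defined.
\end{prop}

\begin{proof}
There is nothing to prove where $\av{\log f}=\infty$, so we work on the complementary set. We first show that
\begin{equation}\label{eq:nofold}
a\ud\le\av{\log f}-\av{\log p}.
\end{equation}
Take $g=g_R$ from Lemma \ref{lem:approx} for $N=1$, $F(i,y)=p_i(y)$ and the law of $(\omega_1,x_0)$. For $j\ge0$, choose measurably a point $y_j=y_j(i_1,\dots,i_j)$ which is the point $x_j$ of some path in $G$ with $\omega^j=(i_1,\dots,i_j)$. If there is no such path, take a fixed point of $\hat X$. Put
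\[
\theta_n\big((i_1,\dots,i_n),\cdot\big)=\prod_{j=1}^ng(i_j,y_{j-1})\;\delta_{y_n},\qquad r_n=Ce^{-an},
\]
where $C$ is the constant of the block. Integrating out $i_n,\dots,i_1$ in turn shows that Lemma \ref{lem:mass} applies.

Suppose that $T^{-n}\mathbf x\in G$. The points $y_j$ computed from $w_n$ satisfy $\rho(y_j,x_{j-n})\le Ce^{-aj}$. These errors are summable and $\log g$ is Lipschitz. So for large $n$ of this kind, Lemma \ref{lem:mass} gives
\[
-\log\mu(B(x_0,2r_n))\le\log F_n-\sum_{j=-n+1}^0\log g(\omega_j,x_{j-1})+2\log n+O(1).
\]
For almost every $\mathbf x\in G$ these $n$ have positive density, so the ratios of consecutive ones tend to $1$. Hence $a\ud\le\av{\log f}-\av{\log g(\omega_1,x_0)}$. Letting $R\to\infty$ and using \eqref{eq:limit}, we get \eqref{eq:nofold}.

To gain the folding term, let $\xi$ be a finite Borel partition of $\hat X$. Replace $\omega_n$ by $(\omega_n,\xi(x_{n-1}))$, and replace $m$ by its product with the uniform measure on $\xi$. The chain $x_n$ is unchanged, and $G$ is still an upper $a$-block. The new values of $p$ and $f$ are
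\[
\#\xi\cdot p\quad\text{and}\quad\#\xi\cdot fq_\xi,\qquad\text{where }q_\xi=\kappa(\omega_1,x_1,\xi(x_0)).
\]
Thus \eqref{eq:nofold} for the new system reads $a\ud\le\av{\log f}-\av{\log p}+\av{\log q_\xi}$. Along a refining sequence of partitions which separates points, $q_\xi\searrow q$. Monotone convergence gives $a\ud\le h$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $A$ be a $T$-invariant set which is covered, up to a null set, by countably many lower $b$-blocks. Then $b\ld\ge h$ almost surely on the part of $A$ where $h$ is well defined.
\end{prop}

\begin{proof}
Only the set $\{h>0\}$ matters, and there $\av{\log p}$ and $\av{\log q}$ are finite. Also $\av{\log p}\ge0$ almost surely, because $\E(1/P_n)\le1$. We may therefore fix rational numbers $0<\beta<\gamma$, assume that
\[
\av{\log p}<\beta,\qquad\av{\log f}+\av{\log q}>\gamma\qquad\text{on }A,
\]
and prove that $b\ld\ge\gamma-\beta$ almost surely on $A$.

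Fix $\epsilon>0$. Choose lower $b$-blocks $G_1,\dots,G_M$, with a common constant $C$, whose union $U$ satisfies $3\gamma\PP(A\setminus U)<\epsilon^2/2$. For $N\in\N$ take $g$ from Lemma \ref{lem:approx} for $F_N^*$, the law of $(w_N,x_0)$ and $R=\gamma N$. Put
\[
\varphi=1_U\log g(w_N,x_0).
\]
Since $|\varphi|\le2\gamma N$, inequality \eqref{eq:approx} gives
\[
\E\big[1_A(\gamma-\varphi/N)^+\big]\le3\gamma\PP(A\setminus U)+3\gamma\PP\big(A\cap\{\log F_N^*(w_N,x_0)<\gamma N\}\big)+\frac2N .
\]
By \eqref{eq:star} and Birkhoff's theorem, the middle term tends to $0$ as $N\to\infty$. Fix $N$ so large that the right-hand side is less than $\epsilon^2$ and $M+1\le e^{\epsilon N}$. As $A$ is invariant, Markov's inequality shows that $\av\varphi_N>(\gamma-\epsilon)N$ on a set $A'\subset A$ with $\PP(A\setminus A')\le\epsilon$. Thus almost every path in $A'$ belongs, for all large $n$, to
\[
Z_n=\Big\{\sum_{j=0}^{n-1}\varphi\circ T^{-jN}\ge(\gamma-\epsilon)nN,\quad P_{nN}\le e^{\beta nN}\Big\}.
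\]

{\it Claim. There is $C'$ such that, for every $n$ and every ball $B$ of radius $r_n=e^{-bnN}$,}
\begin{equation}\label{eq:claim}
\PP(Z_n\cap\{x_0\in B\})\le C'e^{-(\gamma-\beta-2\epsilon)nN}.
\end{equation}

Write $w_{nN}=(\tau_{n-1},\dots,\tau_0)$ with $\tau_j\in I^N$. The \emph{pattern} of a path is the sequence $s=(s_0,\dots,s_{n-1})$, where $s_j$ is the least index with $T^{-jN}\mathbf x\in G_{s_j}$, and $s_j=0$ if there is none. Fix a pattern $s$. For each $j$ with $s_j\ne0$, choose measurably a point $z_j=z_j(\tau_{j-1},\dots,\tau_0)$ which is the initial point of some path in $G_{s_j}$ with $\omega^{jN}=(\tau_{j-1},\dots,\tau_0)$ and $x_{jN}\in B$. If there is no such path, take a fixed point of $\hat X$. Put
\[
\Psi_s(\tau_{n-1},\dots,\tau_0)=\prod_{j:\,s_j\ne0}g(\tau_j,z_j).
\]
Integrating out $\tau_{n-1},\dots,\tau_0$ in turn gives $\int\Psi_s\,dm^{nN}=1$.

Let $\mathbf x\in Z_n$ have pattern $s$ and satisfy $x_0\in B$. If $s_j\ne0$, then $T^{-jN}\mathbf x$ is one of the paths allowed in the choice of $z_j$. Therefore
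\[
\rho(z_j,x_{-jN})\le2Ce^{-b(n-j)N}.
\]
The sum of these errors is bounded independently of $n$, and $\log g$ is Lipschitz. So $\log\Psi_s(w_{nN})$ differs from $\sum_{j<n}\varphi\circ T^{-jN}$ by at most a constant $\log C'$. It follows that
\[
\Psi_s(w_{nN})/P_{nN}\ge e^{(\gamma-\beta-\epsilon)nN}/C'.
\]
By \eqref{eq:ratio}, such paths have probability at most $C'e^{-(\gamma-\beta-\epsilon)nN}$. There are at most $e^{\epsilon nN}$ patterns, and the claim follows.

Now put $t=\gamma-\beta-3\epsilon$ and $H_n=\{x:\mu(B(x,r_n/2))>e^{-tnN}\}$. A maximal subset of $H_n$ with mutual distances greater than $r_n$ has at most $e^{tnN}$ points. The balls of radius $r_n$ around these points cover $H_n$. By \eqref{eq:claim},
\[
\PP(Z_n\cap\{x_0\in H_n\})\le C'e^{-\epsilon nN}.
\]
Hence, almost surely on $A'$, we have $x_0\notin H_n$ for all large $n$, and so $b\ld\ge t$. Letting $\epsilon\to0$ completes the proof.
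\end{proof}

Theorem \ref{thm:main} follows from Lemma \ref{lem:blocks} and the two propositions, applied to all positive rational $a$ and $b$. \qed

\begin{proof}[Proof of Corollary \ref{cor:werner}]
Fix points $z_s\in K_s$ and a number $0<a<-\log\alpha$. If $x_0\in K_s$, then $S_{\omega^n}z_s$ is almost surely defined and lies in the same part as $x_n$. By induction,
\[
\E[\rho(x_n,S_{\omega^n}z_s)\mid x_0]\le\alpha^n\rho(x_0,z_s).
\]
Hence $\sup_ne^{an}\rho(x_n,S_{\omega^n}z_s)<\infty$ almost surely on $\{x_0\in K_s\}$. The sets on which this supremum is defined and at most $k$, for $k\in\N$, are upper $a$-blocks. Apply Proposition \ref{prop:upper} and let $a\to-\log\alpha$.
\end{proof}

\section{The proof of Theorem \ref{thm:ky}}

We combine Lemma \ref{lem:mass} with the step-by-step covering of images of small cubes, which goes back to Douady and Oesterl\'e and is used in \cite{FS}. The lemmas above remain valid with $\R^d$ in place of $\hat X$. Fix a rational $a>0$. Refining the alphabet as in Proposition \ref{prop:upper} changes neither the assumptions nor the exponents. So it is enough to prove, where $\av{\log f}<\infty$, that
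\begin{equation}\label{eq:kygoal}
a\ud\le\av{\log f}-\av{\log p}+\sum_k(\lambda_k+a)^+.
\end{equation}

Fix $N\in\N$ and $\delta>0$, and put $r=\min\{\delta,1/\Lambda_N\}$ as before. Let $D$ be the derivative of $S_{\omega^N}$ at $x_0$, with singular values $\sigma_1,\dots,\sigma_d$. Put
\[
e_\delta=\sup_{0<|y-x_0|<r}\frac{|S_{\omega^N}y-x_N-D(y-x_0)|}{|y-x_0|},
\]
with $e_\delta=0$ if there is no such $y$ in the domain. Then $e_\delta\le2\Lambda_N$, and $e_\delta\searrow0$ as $\delta\searrow0$.

Let $\mathcal Q_j$ be a partition of $\R^d$ into a grid of cubes of diameter $r_j=e^{-ajN}$, and let $c(Q)$ denote the centre of a cube $Q$. For $Q\in\mathcal Q_j$ and $\tau\in I^N$, let $\mathcal N(Q,\tau)$ be the family of cubes of $\mathcal Q_{j+1}$ which meet $S_\tau(Q)$. If $x_0\in Q$ and $r_j<r$, then $S_{\omega^N}(Q)$ lies in a box with sides $2r_j(\sigma_k+e_\delta)$. In that case
\[
\log\#\mathcal N(Q,\omega^N)\le\psi_\delta:=c_d+\sum_k\log^+\big(e^{aN}(\sigma_k+e_\delta)\big),
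\]
where $c_d$ depends only on $d$. The function $\psi_\delta$ is integrable.

Almost every path lies in one of the countably many sets
\[
G=\{x_0\in Q_0,\ \ r_{l+j}<r\circ T^{jN}\text{ for all }j\ge0\},\qquad l\in\N,\ Q_0\in\mathcal Q_l.
\]
Fix one of them. Take $g=g_R$ from Lemma \ref{lem:approx}, where $F$ is the density of $\omega^N$ given $x_0$ and $\eta$ is the law of $(\omega^N,x_0)$. Define
\[
\theta_{nN}\big((\tau_1,\dots,\tau_n),\cdot\big)=\sum_{Q_1,\dots,Q_n}\ \prod_{j=1}^n\frac{g(\tau_j,c(Q_{j-1}))}{\#\mathcal N(Q_{j-1},\tau_j)}\ \delta_{c(Q_n)},
\]
where the sum is over chains with $Q_j\in\mathcal N(Q_{j-1},\tau_j)$, and $1/\infty=0$. Summing over $Q_n$, integrating out $\tau_n$, and continuing in this way shows that Lemma \ref{lem:mass} applies.

If $T^{-nN}\mathbf x\in G$, then the cubes of $\mathcal Q_{l+j}$ containing $x_{(j-n)N}$, for $j=0,\dots,n$, form one of these chains. Their diameters are summable, and $c(Q_n)\in B(x_0,r_{l+n})$. Keeping only this chain and using return times of $T^{-N}$, as in Proposition \ref{prop:upper}, we obtain almost surely on $G$
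\[
aN\ud\le N\av{\log f}-\av{\log g(\omega^N,x_0)}_N+\av{\psi_\delta}_N .
\]
This therefore holds almost surely. Let $R\to\infty$, using \eqref{eq:limit} and $\av{\log F(\omega^N,x_0)}_N=N\av{\log p}$. Then let $\delta\searrow0$. We get
\[
a\ud\le\av{\log f}-\av{\log p}+\frac{c_d}N+\frac1N\Big\langle\sum_k(\log\sigma_k+aN)^+\Big\rangle_N .
\]
Since $\frac1N\log\sigma_k\to\lambda_k$ and $\sigma_k\le\Lambda_N$, Lemma \ref{lem:aver} gives \eqref{eq:kygoal}. \qed

\begin{thebibliography}{WWW}

\bibitem[AC]{AC} P. H. Algoet, T. M. Cover, A sandwich proof of the Shannon--McMillan--Breiman theorem, {\it Ann. Probab.} 16 (1988), 899--909.

\bibitem[BRH]{BRH} A. Brown, F. Rodriguez Hertz, Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures, arXiv:2611.41798.

\bibitem[FH]{FH} D.-J. Feng, H. Hu, Dimension theory of iterated function systems, {\it Comm. Pure Appl. Math.} 62 (2009), 1435--1500.

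\bibitem[FS]{FS} D.-J. Feng, K. Simon, Dimension estimates for $C^1$ iterated function systems and repellers. Part I, arXiv:2007.15320.

\bibitem[FST]{FST} A. H. Fan, K. Simon, H. R. Toth, Contracting on average random IFS with repelling fixpoint, {\it J. Stat. Phys.} 122 (2006), 169--193.

\bibitem[JR]{JR} J. Jaroszewska, M. Rams, On the Hausdorff dimension of invariant measures of weakly contracting on average measurable IFS, arXiv:0707.3532.

\bibitem[K]{K} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[L]{L} F. Ledrappier, Some relations between dimension and Lyapounov exponents, {\it Comm. Math. Phys.} 81 (1981), 229--238.

\bibitem[M]{M} S. Mukherjee, Exact dimensionality of stationary measures for random diffeomorphisms with all Lyapunov exponents equal and negative, arXiv:2609.10538.

\bibitem[MS]{MS} J. Myjak, T. Szarek, On Hausdorff dimension of invariant measures arising from non-contractive iterated function systems, {\it Ann. Mat. Pura Appl.} 181 (2002), 223--237.

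\bibitem[MU]{MU} E. Mihailescu, M. Urba\'nski, Random countable iterated function systems with overlaps and applications, arXiv:1405.2942.

\bibitem[NSB]{NSB} M. Nicol, N. Sidorov, D. Broomhead, On the fine structure of stationary measures in systems which contract-on-average, {\it J. Theor. Probab.} 15 (2002), 715--730.

\bibitem[R]{R} M. Rams, Dimension estimates for invariant measures of contracting-on-average iterated function systems, arXiv:math/0606420.

\bibitem[Ru]{Ru} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, {\it J. Stat. Phys.} 85 (1996), 1--23.

\bibitem[S]{S} T. Szarek, The dimension of self-similar measures, {\it Bull. Polish Acad. Sci. Math.} 48 (2000), 293--302.

\bibitem[We]{We} I. Werner, Contractive Markov systems, {\it J. London Math. Soc. (2)} 71 (2005), 236--258.

\end{thebibliography}

\end{document}
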